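\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\partial\!\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Bounded representations of Yang--Mills algebras\\ and sum-normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Yang--Mills algebra on $n\geq 4$ generators can be represented by bounded self-adjoint operators which do not commute. Our representations satisfy the self-duality equations. Equivalently, we construct commuting operators $T_1,T_2$ which are not normal although $[T_1^*,T_1]+[T_2^*,T_2]=0$, and this answers a question of Chavan, Reza and Sequeira. We then determine the spectra of all such pairs. The self-commutators have norm at most $4/\lambda$, where $\lambda$ is the first Dirichlet eigenvalue of the Taylor spectrum, and this bound is optimal for every compact set up to an absolute constant. A compact set is the spectrum of such a pair with no normal summand if and only if it carries a nonzero Sobolev function near each of its points.
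\end{abstract}

\section{Introduction}

The Yang--Mills algebra is the cubic algebra with generators $X_1,\ldots,X_n$ and relations
\begin{equation}\label{ym}
\sum_{i=1}^n\,[X_i,[X_i,X_j]]=0,\qquad 1\leq j\leq n.
\end{equation}
Connes and Dubois-Violette~\cite{cdv} proved that it is Koszul of global dimension $3$ for $n\geq2$. For $n=4$, they also studied its quadratic quotient, the self-duality algebra. Up to orientation, the relations of this quotient are
\begin{equation}\label{sd}
[X_1,X_2]=-[X_3,X_4],\qquad [X_1,X_3]=[X_2,X_4],\qquad [X_1,X_4]=-[X_2,X_3].
\end{equation}
The problem of representing these algebras in Hilbert space, with self-adjoint generators, goes back to Nekrasov~\cite{nek}. Any commuting family is a solution, and one looks for the other ones. The following facts are known.
\begin{enumerate}
\item Self-adjoint matrices satisfying (\ref{ym}) commute. Indeed, multiplying (\ref{ym}) by $X_j$, taking the trace and summing over $j$ gives the sum of the squared Hilbert--Schmidt norms of the $[X_i,X_j]$.
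\item Bounded self-adjoint solutions commute if $n=2$. By the Kleinecke--Shirokov theorem~\cite{kle}, the relation $[X_1,[X_1,X_2]]=0$ makes $[X_1,X_2]$ quasinilpotent, and this operator is skew-adjoint.
\item There are many unbounded solutions, such as covariant derivatives of Yang--Mills connections and the quantum minimal surfaces of Arnlind, Hoppe and Kontsevich~\cite{ahk}. On the algebraic side, Herscovich and Solotar~\cite{hs} obtained representations through Weyl algebras.
\end{enumerate}

We know of no earlier bounded self-adjoint solution which is not commutative. For the equations (\ref{sd}), the existence of such a solution is an open problem of operator theory, stated there in other words. A commuting tuple $(T_1,\ldots,T_d)$ of bounded operators is \emph{sum-normal} if $\sum_j[T_j^*,T_j]=0$. Chavan, Reza and Sequeira~\cite{crs} ask whether a sum-normal tuple can fail to be normal, and they treat in particular tuples of compact operators. The equations (\ref{sd}) say exactly that $(X_1+iX_2,\,X_3+iX_4)$ is a sum-normal pair.

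Our first result settles this problem.

\begin{theorem}\label{A}
There are bounded self-adjoint operators $X_1,\ldots,X_4$ satisfying (\ref{sd}), whose commutators are Hilbert--Schmidt and not all zero. Consequently:
\begin{enumerate}
\item[(i)] for every $n\geq4$, the equations (\ref{ym}) have a bounded self-adjoint solution which is not commutative;
\item[(ii)] for every $d\geq2$, there is a sum-normal $d$-tuple which is not normal.
\end{enumerate}
\end{theorem}

Call a bounded self-adjoint solution $X$ of (\ref{sd}) a \emph{self-dual quadruple}. Its \emph{spectrum} $\sigma(X)\subset\C^2=\R^4$ is the Taylor spectrum of the associated pair. For a compact set $K\subset\R^4$, put
\begin{equation}\label{lambda}
W(K)=\{u\in H^1(\R^4):u=0\text{ a.e. outside }K\},\qquad
\lambda(K)=\inf_{0\neq u\in W(K)}\frac{\|\nabla u\|^2}{\|u\|^2},
\end{equation}
with $\lambda(K)=\infty$ when $W(K)=0$. If $K$ is the closure of a smooth domain, $\lambda(K)$ is its first Dirichlet eigenvalue. This number measures how far from commutative a quadruple with spectrum in $K$ can be.

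\begin{theorem}\label{B}
\begin{enumerate}
\item[(i)] Every self-dual quadruple $X$ satisfies
\[
\|[X_\mu,X_\nu]\|\leq\frac{2}{\lambda(\sigma(X))}\qquad(1\leq\mu,\nu\leq4).
\]
\item[(ii)] There is an absolute constant $c>0$ such that every compact set $K$ with $\lambda(K)<\infty$ contains the spectrum of a self-dual quadruple with $\|[X_1,X_2]\|\geq c/\lambda(K)$.
\end{enumerate}
\end{theorem}

A quadruple is \emph{pure} if its restriction to each nonzero reducing subspace is not commutative.

\begin{theorem}\label{C}
A nonempty compact set $K\subset\R^4$ is the spectrum of a pure self-dual quadruple if and only if $W(K\cap B)\neq0$ for every closed ball $B$ of positive radius centered at a point of $K$.
\end{theorem}

The models for the last two statements are the theorems of Putnam~\cite{put} and of Carey and Pincus~\cite{cp} on one hyponormal operator. There the relevant quantity is the area of the spectrum. Here neither the volume nor the interior gives the correct criterion (Example~\ref{sets}). We stress that our results leave the equations (\ref{ym}) undecided for $n=3$, and that Theorems~\ref{B} and~\ref{C} concern pairs only.

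The paper is organized as follows. Section~2 relates the equations (\ref{sd}) to the Koszul complex of a commuting pair. In Section~3, we attach a self-dual quadruple to a compact set $K$, by compressing the coordinate functions to a space of harmonic spinors on $K$. The commutator computation is the one which underlies the ADHM construction and the Nahm transform~\cite{adhm,cg}. The point is that it remains exact, with no boundary term, when the Green operator of $\R^4$ is replaced by the Dirichlet Green operator of $K$. For smooth domains, the orthogonal decomposition which we use is classical in quaternionic analysis~\cite{gs}.

Section~4 goes in the opposite direction. We differentiate the resolvent of an arbitrary self-dual quadruple, obtaining operator versions of the Green function identities of instanton theory~\cite{cg,osb}. Combined with an inequality of Kato type, they produce nonzero elements of $W(\sigma(X))$ whenever $X$ is not commutative. A local form of this argument gives Theorem~\ref{C} in Section~5. The unit ball is treated in Section~6, which completes the proof of Theorem~\ref{A}.

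\section{Self-dual quadruples}

All Hilbert spaces are complex and separable, and inner products are linear in the first variable. Greek indices $\mu,\nu$ run from $1$ to $4$. We identify $y\in\R^4$ with $(y_1+iy_2,\,y_3+iy_4)\in\C^2$, and $|K|$ denotes the volume of $K$.

\subsection{Definition and first properties}

We use the unitary matrices
\[
e_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
e_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_4=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
They satisfy $e_\mu e_\nu^*+e_\nu e_\mu^*=e_\mu^*e_\nu+e_\nu^*e_\mu=2\delta_{\mu\nu}$ and $\tr(e_\mu^*e_\nu)=2\delta_{\mu\nu}$. Moreover,
\begin{equation}\label{table}
e_1e_2^*=-e_3e_4^*=-e_2,\qquad e_1e_3^*=e_2e_4^*=-e_3,\qquad e_1e_4^*=-e_2e_3^*=-e_4,
\end{equation}
\begin{equation}\label{fierz}
\sum_\mu e_\mu e_\nu^*e_\mu=-2e_\nu,\qquad \sum_\mu e_\mu Me_\mu^*=2\tr(M)\quad(M\in M_2(\C)).
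\end{equation}

Let $X=(X_1,\ldots,X_4)$ be bounded self-adjoint operators on $H$. Put $F_{\mu\nu}=[X_\mu,X_\nu]$, $T_1=X_1+iX_2$ and $T_2=X_3+iX_4$. For $y\in\R^4$, define an operator on $\C^2\otimes H$ by
\[
D(y)=\sum_\mu e_\mu\otimes(X_\mu-y_\mu),\qquad\text{so that}\quad
D(0)=\begin{pmatrix}T_1&-T_2^*\\T_2&T_1^*\end{pmatrix}.
\]

\begin{proposition}\label{equiv}
The quadruple $X$ satisfies (\ref{sd}) if and only if $(T_1,T_2)$ is a sum-normal pair. In this case $X$ satisfies (\ref{ym}), and for all $y$,
\begin{equation}\label{scalar}
D(y)^*D(y)=1\otimes\sum_\mu(X_\mu-y_\mu)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from
\[
[T_1,T_2]=(F_{13}-F_{24})+i(F_{14}+F_{23}),\qquad [T_1^*,T_1]+[T_2^*,T_2]=2i(F_{12}+F_{34}),
\]
since the $F_{\mu\nu}$ are skew-adjoint. Assume (\ref{sd}). Then
\[
\sum_\mu[X_\mu,F_{\mu1}]=[X_2,F_{34}]+[X_3,F_{42}]+[X_4,F_{23}],
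\]
which vanishes by the Jacobi identity. The three other relations (\ref{ym}) are obtained in the same way. The off-diagonal entries of $D(0)^*D(0)$ are $[T_1,T_2]$ and its adjoint, and its diagonal entries are $\sum T_j^*T_j$ and $\sum T_jT_j^*$. This gives (\ref{scalar}) for $y=0$. The general case follows because $X-y$ also satisfies (\ref{sd}).
\end{proof}

\subsection{Koszul complex and spectrum}

The Koszul complex of the pair $(T_1,T_2)$ is
\[
0\longrightarrow H\stackrel{\delta_0}{\longrightarrow}H\oplus H\stackrel{\delta_1}{\longrightarrow}H\longrightarrow0,
\qquad \delta_0=\begin{pmatrix}T_1\\T_2\end{pmatrix},\quad \delta_1=\begin{pmatrix}-T_2&T_1\end{pmatrix}.
\]
The Taylor spectrum~\cite{tay} is the set of $y\in\C^2$ such that the Koszul complex of $T-y$ is not exact. We have $D(0)=(\delta_0\ \ \delta_1^*)$, and the ranges of $\delta_0$ and $\delta_1^*$ are orthogonal. Hence the complex is exact if and only if $D(0)$ is bijective, so that
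\[
\sigma(X)=\{y\in\R^4: D(y)\text{ is not invertible}\}.
\]
Since $\sum_\mu y_\mu e_\mu$ is $|y|$ times a unitary matrix, $\sigma(X)$ is compact.

\subsection{The first eigenvalue of a compact set}

Let $S$ be a constant such that $\|u\|_{L^4}\leq S\|\nabla u\|_{L^2}$ on $H^1(\R^4)$. H\"older's inequality gives
\begin{equation}\label{volume}
1/\lambda(K)\leq S^2|K|^{1/2}.
\end{equation}
In particular $\lambda(K)>0$, and $W(K)$ is a Hilbert space for the norm $\|\nabla u\|$. It is stable under multiplication by functions which are smooth near $K$.

\begin{example}\label{sets}
Let $K=C\times[0,1]^3$, where $C$ is a Cantor set of positive length. A function of $H^1$ has a representative which is continuous on almost every line parallel to the first axis. Thus $W(K)=0$, although $|K|>0$.

Next, take a nonzero $\varphi\in C_c^\infty$ supported in the unit ball with $0\leq\varphi\leq1$, and a nonnegative $\theta\in C_c^\infty$ equal to $1$ on this ball. Let $(a_j)$ be dense in $\R^4$, and put $\theta_j(x)=\theta((x-a_j)/r_j)$. Then $\|\theta_j\|_{H^1}=O(r_j)$. If $\sum r_j$ is small, $(\varphi-\sum\theta_j)_+$ is a nonzero element of $W(K)$, where $K$ is the closed unit ball minus the open balls $B(a_j,r_j)$. This set $K$ has empty interior.
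\end{example}

\section{The quadruple of a compact set}

Throughout this section, $K\subset\R^4$ is compact, $|K|>0$ and $W=W(K)$.

\subsection{Definition and commutators}

Let $L=L^2(K;\C^2)$, and let $\dirac=\sum_\mu e_\mu\partial_\mu$, regarded as a map from $W\oplus W$ to $L$. The Fourier transform shows that
\begin{equation}\label{iso}
\langle\dirac u,\dirac u'\rangle=\langle\nabla u,\nabla u'\rangle\qquad(u,u'\in W\oplus W).
\end{equation}
In particular, $\dirac$ has closed range.

\begin{definition}\label{model}
Let $H_K$ be the orthogonal complement of the range of $\dirac$ in $L$, and let $P$ be the orthogonal projection of $L$ onto $H_K$. The quadruple $X^K$ consists of the operators $X_\mu=Px_\mu|_{H_K}$, where $x_\mu$ is multiplication by the $\mu$th coordinate.
\end{definition}

These operators are bounded and self-adjoint. Define the Green operator $\Gamma:L^2(K)\to W$ by
\[
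\langle\nabla\Gamma f,\nabla u\rangle=\langle f,u\rangle\qquad(u\in W).
\]
It is a bounded positive operator on $L^2(K)$. We let it act componentwise on $L$, where it commutes with the constant matrices. The torsional rigidity of $K$ is
\begin{equation}\label{torsion}
\tau(K)=\langle\Gamma1,1\rangle=\sup_{0\neq u\in W}\frac{|\int u|^2}{\|\nabla u\|^2},
\end{equation}
with $\tau(K)=0$ if $W=0$. Since $|u|\in W$ whenever $u\in W$, we have $\tau(K)>0$ if $W\neq0$.

\begin{proposition}\label{commutators}
For $\mu\neq\nu$, the quadruple $X^K$ satisfies
\begin{equation}\label{curv}
[X_\mu,X_\nu]=-2\,P\,e_\mu e_\nu^*\,\Gamma|_{H_K}.
\end{equation}
It is self-dual, and $\|[X_1,X_2]\|\geq2\tau(K)/|K|$.
\end{proposition}

\begin{proof}
Let $\psi\in H_K$ and $u\in W\oplus W$. The function $x_\nu u$ belongs to $W\oplus W$, so that $\dirac(x_\nu u)=x_\nu\dirac u+e_\nu u$ is orthogonal to $\psi$. Using (\ref{iso}), we get
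\[
\langle x_\nu\psi,\dirac u\rangle=-\langle e_\nu^*\psi,u\rangle=-\langle\dirac\,\Gamma e_\nu^*\psi,\dirac u\rangle .
\]
Therefore $(1-P)x_\nu\psi=-\dirac\,\Gamma e_\nu^*\psi$. For $\psi,\psi'\in H_K$, it follows that
\begin{align*}
\langle x_\mu x_\nu\psi,\psi'\rangle-\langle X_\mu X_\nu\psi,\psi'\rangle
&=\langle(1-P)x_\nu\psi,(1-P)x_\mu\psi'\rangle\\
&=\langle\nabla\Gamma e_\nu^*\psi,\nabla\Gamma e_\mu^*\psi'\rangle
=\langle e_\mu e_\nu^*\Gamma\psi,\psi'\rangle .
\end{align*}
Antisymmetrizing in $\mu$ and $\nu$ gives (\ref{curv}). The relations (\ref{sd}) now follow from (\ref{table}).

The constant function $\psi=(1,0)$ lies in $H_K$, because the derivatives of a compactly supported function have integral zero. We have $\|\psi\|^2=|K|$ and
\[
\langle[X_1,X_2]\psi,\psi\rangle=2\langle e_2\Gamma\psi,\psi\rangle=2i\,\tau(K).\qedhere
\]
\end{proof}

\subsection{The spectrum}

\begin{proposition}\label{spectrum}
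The spectrum of $X^K$ is contained in $K$.
\end{proposition}

\begin{proof}
In the coordinates $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$, one has
\[
\dirac(u,0)=2(\partial_{\bar z_1}u,\partial_{\bar z_2}u),\qquad
\dirac(0,u)=2(-\partial_{z_2}u,\partial_{z_1}u).
\]
Let $N$ and $N'$ be the images of $W$ under these two maps. By (\ref{iso}), they are closed, orthogonal to each other, and isomorphic to $W$. The first isomorphism commutes with multiplication by $z_1,z_2$, and the second one with multiplication by $\bar z_1,\bar z_2$. Hence $N$ and $M=(N')^\perp=N\oplus H_K$ are $\C[z_1,z_2]$-submodules of $L$. The module $M/N$ is $H_K$, with $z_j$ acting by $T_j$.

Let $\zeta\in\C^2\setminus K$. The functions $a_j=(\bar z_j-\bar\zeta_j)/|z-\zeta|^2$ are smooth near $K$, and $\sum a_j(z_j-\zeta_j)=1$. They act on $L$ and on $W$, commuting with the $z_j$. So the Koszul complex of $z-\zeta$ is contractible on $L$, and on $N\cong W$. The action of $z_j$ on $L/M\cong N'$ is adjoint to the action of $\bar z_j$ on $N'\cong W$. The adjoints of the multiplications by $\bar a_j$ on $W$ therefore contract the Koszul complex on $L/M$ as well. By the long exact sequences in homology, the Koszul complex is exact on $M$, and then on $M/N$.
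\end{proof}

\subsection{Proof of Theorem \ref{B}(ii)}

Let $\lambda=\lambda(K)<\infty$. By the two preceding propositions, it suffices to find a compact set $K'\subset K$ with $2\tau(K')/|K'|\geq c/\lambda$.

Choose a nonzero real $u\in W(K)$ with $\|\nabla u\|^2\leq2\lambda\|u\|^2$. Put $\ell=2\pi/\sqrt\lambda$. Let $\eta(x)=\prod_\mu\cos(\pi x_\mu/\ell)$ on the cube $[-\ell/2,\ell/2]^4$, and $\eta=0$ elsewhere. Then $\|\nabla\eta\|^2=\lambda\|\eta\|^2$ and $\int\eta\nabla\eta=0$. The functions $u_a=\eta(\cdot-a)u$ thus satisfy
\[
\int\|\nabla u_a\|^2\,da=\|\eta\|^2\big(\|\nabla u\|^2+\lambda\|u\|^2\big)\leq3\lambda\int\|u_a\|^2\,da .
\]
So some $u_a$ is nonzero and satisfies $\|\nabla u_a\|^2\leq3\lambda\|u_a\|^2$. Let $v=|u_a|/\|u_a\|$. It belongs to $W(K')$, where $K'$ is the intersection of $K$ with the translated cube. The inequalities of H\"older and Sobolev give
\[
1=\|v\|_{L^2}^3\leq\|v\|_{L^1}\|v\|_{L^4}^2\leq3S^2\lambda\,\|v\|_{L^1}.
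\]
By (\ref{torsion}), $\tau(K')\geq1/(27S^4\lambda^3)$. Since $|K'|\leq16\pi^4/\lambda^2$, we may take $c=1/(216\pi^4S^4)$. \qed

\section{The resolvent of a self-dual quadruple}

In this section and the next one, $X$ is an arbitrary self-dual quadruple on $H$. Derivatives are taken with respect to $y$, and $\Delta=\sum\partial_\mu^2$.

\subsection{Three identities}

For $y\in\R^4$ and $\eps>0$, write $D=D(y)$ and $Y_\mu=X_\mu-y_\mu$, and put
\[
G=\Big(\sum_\mu Y_\mu^2+\eps^2\Big)^{-1}.
\]
We also write $G$ for $1\otimes G$ and $e_\mu$ for $e_\mu\otimes1$, so that $G$ commutes with $e_\mu$. By (\ref{scalar}), $G=(D^*D+\eps^2)^{-1}$. Define
\[
Q=1-DGD^*=\eps^2(DD^*+\eps^2)^{-1},\qquad A=\tr Q,\qquad B_\mu=e_\mu GD^* .
\]
Here $\tr$ is the partial trace over $\C^2$, so that $A$ acts on $H$. All these operators are smooth functions of $y$ in the norm topology, and $0\leq Q\leq1$. As $\eps\downarrow0$, $Q$ decreases strongly to the orthogonal projection $Q_0(y)$ onto $\ker D(y)^*$. This projection is zero for $y\notin\sigma(X)$.

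\begin{lemma}\label{identities}
\begin{enumerate}
\item[(i)] One has $-\Delta G=4GAG$, and $\int_{\R^4}GAG\,dy=\pi^2$ in the weak sense.
\item[(ii)] One has $\partial_\mu Q=QB_\mu+B_\mu^*Q$, and
\[
\Delta Q=-4(QG+GQ)+2\sum_\mu B_\mu^*QB_\mu .
\]
\item[(iii)] For $a=2,3,4$, one has, in the norm topology,
\[
2\pi^2F_{1a}=\lim_{R\to\infty}\ \lim_{\eps\to0}\int_{|y|<R}G\,\tr(e_a^*Q)\,dy .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\partial_\mu G=2GY_\mu G$ and $A=2-2\sum Y_\mu GY_\mu$. Hence
\[
\Delta G=8\sum_\mu GY_\mu GY_\mu G-8G^2=-4GAG .
\]
At infinity, $\partial_\mu G=-2y_\mu|y|^{-4}+O(|y|^{-4})$, and the unit sphere has area $2\pi^2$. So the integral of the positive function $-\Delta G$ is $4\pi^2$.

(ii) We have $\partial_\mu(DD^*)=-e_\mu D^*-De_\mu^*$ and $D^*(DD^*+\eps^2)^{-1}=GD^*$. This gives the first formula. Differentiating it once more, we find
\[
\Delta Q=QC+C^*Q+2\sum_\mu B_\mu^*QB_\mu,\qquad C=\sum_\mu(B_\mu^2+\partial_\mu B_\mu).
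\]
By (\ref{fierz}), $\sum e_\mu D^*e_\mu=-2D$, so that $\sum B_\mu^2=-2GDGD^*$. On the other hand,
\[
\sum_\mu\partial_\mu B_\mu=2\sum_\mu e_\mu GY_\mu GD^*-\sum_\mu e_\mu Ge_\mu^*=2GDGD^*-4G .
\]
Thus $C=-4G$.

(iii) Put $M_{\mu\nu}=Y_\mu GY_\nu-Y_\nu GY_\mu$. Then $2GM_{\mu\nu}=\partial_\mu(GY_\nu)-\partial_\nu(GY_\mu)$. With $n=y/|y|$, the divergence theorem gives
\[
2\int_{|y|<R}GM_{\mu\nu}\,dy=\int_{|y|=R}G\,(n_\mu X_\nu-n_\nu X_\mu).
\]
For large $R$, we may let $\eps\to0$ on the right-hand side. There $G$ becomes
\[
R^{-2}+2R^{-3}\sum_\kappa n_\kappa X_\kappa+O(R^{-4}).
\]
On the unit sphere, $\int n_\mu=0$ and $\int n_\kappa n_\mu=\frac{\pi^2}{2}\delta_{\kappa\mu}$. So the right-hand side tends to $\pi^2F_{\mu\nu}$ as $R\to\infty$. Finally, (\ref{table}) shows that
\[
Q=\tfrac12\otimes A+e_2\otimes(M_{12}-M_{34})+e_3\otimes(M_{13}+M_{24})+e_4\otimes(M_{14}-M_{23}).
\]
For $a=2$, the limit in the statement is therefore $\pi^2(F_{12}-F_{34})=2\pi^2F_{12}$. The cases $a=3,4$ follow in the same way from (\ref{sd}).
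\end{proof}

\subsection{A Sobolev function carried by the spectrum}

Let $\xi_1,\xi_2$ be an orthonormal basis of $\C^2$. For $v\in H$, define nonnegative functions $w_v$, $f_v$, $b_v$ of $y$, depending on $\eps$, by
\[
w_v^2=\langle Av,v\rangle,\qquad f_v^2=\langle AGv,Gv\rangle,\qquad
b_v^2=\sum_{\mu,\alpha}\langle QB_\mu(\xi_\alpha\otimes v),B_\mu(\xi_\alpha\otimes v)\rangle .
\]
Each term $\sum_\alpha$ in $b_v^2$ is independent of the basis. By Lemma~\ref{identities}(i),
\begin{equation}\label{mass}
\|f_v\|_{L^2(\R^4)}=\pi\|v\| .
\end{equation}
We have $w_v\leq\sqrt2\,\|v\|$. As $\eps\downarrow0$, $w_v$ decreases to the function
\[
u_v(y)=\langle\tr Q_0(y)\,v,v\rangle^{1/2},
\]
which vanishes outside $\sigma(X)$. By dominated convergence, $w_v\to u_v$ in $L^2_{\rm loc}$.

The Cauchy--Schwarz inequality for the positive operator $Q$, applied to the two formulas of Lemma~\ref{identities}(ii), gives for $v\neq0$
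\begin{equation}\label{kato}
|\nabla w_v|\leq b_v,\qquad 2b_v^2\leq\Delta(w_v^2)+8w_vf_v .
\end{equation}
Here $w_v$ is smooth and strictly positive, because $Q$ is invertible for $\eps>0$.

\begin{proposition}\label{sobolev}
For every $v\in H$, the function $u_v$ belongs to $W(\sigma(X))$. Moreover,
\[
\|\nabla u_v\|^2\leq4\pi\|v\|\,\|u_v\|,\qquad \|F_{\mu\nu}v\|\leq\frac1{2\pi}\|u_v\| .
\]
\end{proposition}

\begin{proof}
Assume $v\neq0$, and write $w=w_v$. Since $\Delta(w^2)=2w\Delta w+2|\nabla w|^2$, the inequalities (\ref{kato}) imply $-w\Delta w\leq4wf_v$. Let $\chi\in C_c^\infty(\R^4)$ be equal to $1$ near $\sigma(X)$, with $0\leq\chi\leq1$. Integrating by parts and using (\ref{mass}), we get
\[
\|\nabla(\chi w)\|^2=-\int\chi^2w\Delta w+\int w^2|\nabla\chi|^2\leq4\pi\|v\|\,\|\chi w\|+\int w^2|\nabla\chi|^2 .
\]
As $\eps\to0$, the last integral tends to $0$, and $\chi w\to u_v$ in $L^2$. Thus $\chi w$ converges weakly to $u_v$ in $H^1$. This proves that $u_v\in W(\sigma(X))$, together with the first inequality.

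Let $v'\in H$. Since $e_a\xi_1,e_a\xi_2$ is an orthonormal basis,
\[
|\langle G\tr(e_a^*Q)v,v'\rangle|=\Big|\sum_\alpha\langle Q(\xi_\alpha\otimes v),e_a\xi_\alpha\otimes Gv'\rangle\Big|\leq w_vf_{v'} .
\]
Lemma~\ref{identities}(iii) and (\ref{mass}) then give $2\pi^2|\langle F_{1a}v,v'\rangle|\leq\|u_v\|\cdot\pi\|v'\|$. By (\ref{sd}), every $F_{\mu\nu}$ with $\mu\neq\nu$ is one of the $\pm F_{1a}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{B}(i).}
Put $\lambda=\lambda(\sigma(X))$. If $\lambda=\infty$, every $u_v$ is zero, and so is every $F_{\mu\nu}$. Otherwise,
\[
\lambda\|u_v\|^2\leq\|\nabla u_v\|^2\leq4\pi\|v\|\,\|u_v\| .
\]
Hence $\|u_v\|\leq4\pi\|v\|/\lambda$, and $\|F_{\mu\nu}v\|\leq2\|v\|/\lambda$. \qed

\subsection{Consequences for sum-normal pairs}

The first corollary is an analogue of Putnam's inequality~\cite{put}.

\begin{corollary}
Every sum-normal pair $T=(T_1,T_2)$ satisfies
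\[
\|[T_j^*,T_j]\|\leq\frac4{\lambda(\sigma(T))}\leq4S^2\,|\sigma(T)|^{1/2}\qquad(j=1,2).
\]
In particular, $T$ is normal if $T_1$ or $T_2$ has a spectrum of area zero, or if $p(T_1,T_2)=0$ for some nonzero polynomial $p$.
\end{corollary}

\begin{proof}
We have $[T_1^*,T_1]=-[T_2^*,T_2]=2iF_{12}$, so the inequalities follow from Theorem~\ref{B}(i) and (\ref{volume}). In the two particular cases, $\sigma(T)$ has volume zero by the spectral mapping theorem for the Taylor spectrum~\cite{tay2}.
\end{proof}

The second one is an analogue of the inequality of Berger and Shaw~\cite{bs}.

\begin{corollary}
The Hilbert--Schmidt norms of the commutators of a self-dual quadruple satisfy
\[
\|[X_\mu,X_\nu]\|_{HS}^2\leq\frac1{4\pi^2}\int_{\R^4}\dim\ker D(y)^*\,dy .
\]
\end{corollary}

\begin{proof}
If $(v_j)$ is an orthonormal basis of $H$, then $\sum_ju_{v_j}(y)^2$ is the trace of the projection $Q_0(y)$. Square the second inequality of Proposition~\ref{sobolev} and sum over $j$.
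\end{proof}

\section{Spectra of pure quadruples}

The vectors $v$ such that $F_{\mu\nu}\,p(X)v=0$ for all $\mu,\nu$ and all noncommutative polynomials $p$ form the largest reducing subspace on which $X$ is commutative. The restriction of $X$ to the orthogonal complement is the \emph{pure part} of $X$. This description shows that a direct sum of pure quadruples is pure.

\subsection{A local vanishing result}

\begin{proposition}\label{local}
Let $X$ be a pure self-dual quadruple, and let $U\subset\R^4$ be open. If $u_v=0$ almost everywhere on $U$ for every $v\in H$, then $U\cap\sigma(X)=\emptyset$.
\end{proposition}

\begin{proof}
Put $\rho_\eps=\pi^{-2}GAG$ and $E_\eps(g)=\int g\rho_\eps\,dy$ for $g\in C_c(U)$. By Lemma~\ref{identities}(i), $\rho_\eps\geq0$ has integral $1$. Thus $\|E_\eps(g)\|\leq\|g\|_\infty$ for real $g$.

\smallskip\noindent
\emph{Step 1: the operator $E_\eps(g)X_\nu-E_\eps(y_\nu g)=\int g\rho_\eps Y_\nu\,dy$ tends weakly to $0$.}
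By (\ref{fierz}), $1\otimes GY_\nu=\frac14\sum_\mu B_\mu e_\nu e_\mu^*$. Therefore
\[
\langle\rho_\eps Y_\nu v,v'\rangle=\frac1{4\pi^2}\sum_{\mu,\alpha}\langle QB_\mu(e_\nu e_\mu^*\xi_\alpha\otimes v),\xi_\alpha\otimes Gv'\rangle .
\]
The matrices $e_\nu e_\mu^*$ are unitary, so the modulus of this expression is at most $b_vf_{v'}/(2\pi^2)$. In view of (\ref{mass}), it suffices to prove that $b_v\to0$ in $L^2_{\rm loc}(U)$. For $0\leq\chi\in C_c^\infty(U)$, the inequality (\ref{kato}) gives
\[
2\int\chi b_v^2\leq\int(\Delta\chi)\,w_v^2+8\pi\|v\|\,\|\chi w_v\| .
\]
The right-hand side tends to $0$, since $w_v\to0$ in $L^2_{\rm loc}(U)$.

\smallskip\noindent
\emph{Step 2: $E_\eps(g)$ tends weakly to $0$.}
By separability, every sequence $\eps\to0$ has a subsequence along which $E_\eps(g)$ converges weakly for all $g\in C_c(U)$. Let $E(g)$ be the limit. Step~1 and its adjoint show that
\[
E(g)X_\nu=E(y_\nu g)=X_\nu E(g).
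\]
So the closure of the range of $E(g)$ is a reducing subspace. The operators $X_\mu$ commute on it, because $X_\mu X_\nu E(g)=E(y_\mu y_\nu g)$. As $X$ is pure, $E(g)=0$.

\smallskip\noindent
\emph{Step 3: $D(a)$ is bounded below for each $a\in U$.}
Choose $\delta>0$ with $B(a,3\delta)\subset U$, and let $v$ be a unit vector. The function $h_\eps=\langle Gv,v\rangle$ is positive, superharmonic, and tends to $0$ at infinity. It is thus the Newtonian potential of its Riesz measure. By Lemma~\ref{identities}(i), this means that
\[
h_\eps(y)=\int\frac{dm_\eps(x)}{|x-y|^2},\qquad dm_\eps=\langle\rho_\eps v,v\rangle\,dx,
\]
where $m_\eps$ is a probability measure. For $0<s\leq\delta$, the mean of $h_\eps$ over $B(a,s)$ is therefore at most
\[
C_s\,m_\eps(B(a,2\delta))+\delta^{-2},
\]
where $C_s$ depends only on $s$. By Step~2, the first term tends to $0$ with $\eps$. Since $h_\eps$ increases when $\eps$ decreases, the mean is at most $\delta^{-2}$ for every $\eps>0$. Letting $s\to0$, we obtain $h_\eps(a)\leq\delta^{-2}$. This holds for all $v$ and $\eps$, so that $D(a)^*D(a)\geq\delta^2$.

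\smallskip
By Step~3, $Q_0=1-D(D^*D)^{-1}D^*$ is norm continuous on $U$. The hypothesis, applied to a countable dense set of vectors, shows that $Q_0$ vanishes almost everywhere on $U$. Hence it vanishes everywhere on $U$, and $D(a)$ is invertible for all $a\in U$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $K$ be the spectrum of a pure quadruple $X$. Let $B$ be a closed ball with interior $U$, and assume that $W(K\cap B)=0$. For $v\in H$ and $\chi\in C_c^\infty(U)$, the function $\chi u_v$ belongs to $W(K\cap B)$ by Proposition~\ref{sobolev}. So $u_v=0$ almost everywhere on $U$. By Proposition~\ref{local}, the center of $B$ is not in $K$. This proves that the condition is necessary.

Conversely, assume that $K$ satisfies the condition. Choose a sequence $(a_j)$ in $K$ having every point of $K$ as a cluster point, and let $B_j$ be the closed ball with center $a_j$ and radius $1/j$. Let $X^{(j)}$ be the pure part of $X^{K\cap B_j}$, and denote its operators $D(y)$ by $D_j(y)$. By Propositions~\ref{commutators} and~\ref{spectrum}, $X^{(j)}$ acts on a nonzero space and $\sigma(X^{(j)})\subset K$. Moreover $\|D_j(a_j)\|\leq1/j$, since $D_j(a_j)$ is a compression of the multiplication by $\sum_\mu(x-a_j)_\mu e_\mu$ on $B_j$.

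The direct sum $X=\bigoplus_jX^{(j)}$ is a pure self-dual quadruple. If $y\notin K$, each $D_j(y)$ is invertible, and $\|D_j(y)^{-1}\|\leq2/\operatorname{dist}(y,K)$ for large $j$. Thus $y\notin\sigma(X)$. If $y\in K$, then $\|D_j(y)\|\leq|y-a_j|+1/j$ tends to $0$ along a subsequence. Thus $y\in\sigma(X)$. \qed

\section{The quadruple of the unit ball}

Let $K$ be the closed unit ball. Then $W(K)$ is the space $H^1_0$ of the open ball, and $H_K$ consists of the square integrable solutions of $\sum e_\mu^*\partial_\mu\psi=0$ in this ball. These solutions are harmonic. Expanding them in spherical harmonics, we obtain an orthogonal decomposition $H_K=\bigoplus_{k\geq0}H_k$, where $H_k$ is the space of polynomial solutions which are homogeneous of degree $k$. One has $\dim H_k\leq2(k+1)^2$.

\begin{proposition}\label{ball}
The commutators of $X^K$ preserve each $H_k$, and their restrictions to $H_k$ have norm at most $1/(2(k+2)(k+3))$. They are Hilbert--Schmidt operators, and $\|[X_1,X_2]\|=1/12$.
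\end{proposition}

\begin{proof}
If $\psi$ is harmonic and homogeneous of degree $k$, then $\Delta(|x|^2\psi)=4(k+2)\psi$. Hence
\[
\Gamma\psi=\frac{(1-|x|^2)\,\psi}{4(k+2)} .
\]
The mean of $1-r^2$ on $[0,1]$ for the weight $r^{2k+3}$ is $1/(k+3)$. Spherical harmonics of different degrees are orthogonal on each sphere. So (\ref{curv}) gives, for $\psi\in H_k$, $\psi'\in H_K$ and $\mu\neq\nu$,
\[
\langle[X_\mu,X_\nu]\psi,\psi'\rangle=-\frac{\langle e_\mu e_\nu^*\psi,\psi'\rangle}{2(k+2)(k+3)},
\]
and this vanishes when $\psi'\in H_l$ with $l\neq k$. The first assertion follows. The series $\sum(k+1)^2(k+2)^{-2}(k+3)^{-2}$ converges, so the commutators are Hilbert--Schmidt. On the space $H_0$ of constants, $[X_1,X_2]$ acts by $e_2/12$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{A}.}
The quadruple of the unit ball has the required properties, by Propositions~\ref{commutators} and~\ref{ball}. By Proposition~\ref{equiv}, $(X_1,\ldots,X_4,0,\ldots,0)$ is a solution of (\ref{ym}) and $(T_1,T_2,0,\ldots,0)$ is sum-normal. The operator $T_1$ is not normal, since $\|[T_1^*,T_1]\|=1/6$. \qed

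\medskip
Together with the Kleinecke--Shirokov theorem, Theorem~\ref{A} decides for every $n\neq3$ whether the Yang--Mills algebra on $n$ generators has a bounded self-adjoint representation which is not commutative. Our construction relies on the identities (\ref{table}), which are particular to dimension four, and we have no answer for $n=3$. We have also not determined the best constant in Theorem~\ref{B}(i).

\end{document}
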